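# Fully Dynamic Facility Location with Hard Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

We give the first fully dynamic algorithm for metric facility location with hard capacities that combines a constant approximation ratio with polylogarithmic recourse. For any $\varepsilon\in(0,1]$, non-uniform opening costs and non-uniform capacities $u_i$, it maintains an $O(1/\varepsilon)$-approximate solution under client insertions and deletions, in which facility $i$ serves at most $(1+\varepsilon)u_i+2$ clients. The algorithm is deterministic and has amortized update time $\tilde O(m/\varepsilon^6)$ for $m$ facilities. Up to the excess load, this answers a question of Guo, Kulkarni, Li and Xian [GKLX20]. Such guarantees were previously known only without capacities [BLP22].

Our main tool is an extension of the push-pull-relabel method [SP24] to assignment problems with arbitrary costs. It maintains an assignment together with near-equilibrium prices. We add auxiliary servers whose prices pay for the facilities that end up almost empty.

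The same tool maintains a $(1+\varepsilon)$-approximate minimum-cost assignment under arrivals and departures, with the same excess load and logarithmic recourse.

## 1 Introduction

Facility location has been a central problem for algorithms with changing inputs since Meyerson's online algorithm [Mey01]. If decisions are irrevocable, no constant competitive ratio is possible [Mey01, Fot08]. A line of work [CCMS18, GHL18, CHP+19, GKLX20] therefore allowed the algorithm to revise its solution. This led to the algorithm of [BLP22], which maintains a constant approximation in general metrics under insertions and deletions of clients, with logarithmically many changes per update. That algorithm lets a facility serve any number of clients. We study the problem in which every facility has a capacity and can be opened only once.

**Definition 1.1 (Capacitated Facility Location).** We are given a set $F$ of $m$ facilities and a set $C$ of clients in a metric space with distance $d$. Facility $i$ has an opening cost $f_i$ and an integer capacity $u_i\ge1$. A *solution* opens a set of facilities and assigns every client to an open facility. Its *cost* is the total opening cost plus the total distance from the clients to their facilities. The *load* of a facility is the number of clients assigned to it. We write $\mathrm{OPT}$ for the minimum cost of a solution in which each facility $i$ has load at most $u_i$.

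In the *fully dynamic* problem, $F$ is fixed, $C$ is initially empty, and each update inserts or deletes one client. The instance is always feasible, and at most $n$ clients are present at any time. The *recourse* counts reassignments of clients as well as openings and closings of facilities. Opening costs are positive, and we scale the input so that they lie in $[1,W]$ and all distances between facilities are at most $W$. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n,m,W$ and $1/\varepsilon$.

Guo, Kulkarni, Li and Xian [GKLX20] asked whether results on facility location with recourse extend to the capacitated problem. The difficulty is that capacities destroy locality. One arrival can displace a long chain of clients, and the far end of that chain can decide which facility is worth opening. To our knowledge, no constant approximation with polylogarithmic recourse was known for the fully dynamic problem, even if loads may exceed capacities by a constant factor. Appendix A.1 discusses previous work in more detail.

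### 1.1 Our Contribution

We show that a small amount of extra capacity suffices to match the uncapacitated guarantees, up to constant factors in the cost and polylogarithmic factors in recourse and time.

**Theorem 1.2.** For every $\varepsilon\in(0,1]$, there is a deterministic algorithm for fully dynamic capacitated facility location that explicitly maintains a solution such that, after every update,

1. the cost is $O(\mathrm{OPT}/\varepsilon)$, and the connection cost alone is $O(\mathrm{OPT})$, and
2. every facility $i$ has load at most $(1+\varepsilon)u_i+2$.

The amortized recourse is $O(\varepsilon^{-5}\log^4(2nW/\varepsilon))$ and the amortized update time is $\tilde O(m/\varepsilon^6)$.

For constant $\varepsilon$, the update time is near-linear in the size of an insertion, which consists of $m$ distances. Since the algorithm is deterministic, it works against an adaptive adversary. The cost bound holds even with respect to the standard linear relaxation, and for that benchmark the factor $1/\varepsilon$ is necessary (Appendix A.5).

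Theorem 1.2 is a bicriteria result with amortized bounds. We make no claim about solutions that respect the capacities exactly. We also do not address capacitated $k$-median, which is the other half of the question in [GKLX20].

### 1.2 Applications

1. **Large capacities.** If all capacities are at least $1/\varepsilon$, the additive term can be absorbed. Theorem 1.2 then gives an $O(1/\varepsilon)$-approximation with loads at most $(1+\varepsilon)u_i$, after adjusting $\varepsilon$ by a constant factor.

2. **Transportation with departures.** Without opening costs, our main data structure gives a near-optimal solution and needs no triangle inequality.

**Theorem 1.3.** Consider fixed servers with integer capacities $u_s\ge 1$, and clients that are inserted and deleted. Each client has a cost in $[1,W]$ for at most $\Delta$ servers and cannot use the others. Suppose that at most $n$ clients are present at any time and that they can always be assigned within the capacities. Then a deterministic algorithm maintains an assignment of cost at most $1+\varepsilon$ times the optimum, with loads at most $(1+\varepsilon)u_s+2$. It makes $O(\varepsilon^{-2}\log(2nW))$ amortized reassignments and has amortized update time $\tilde O(\Delta/\varepsilon^3)$.

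Extra capacity is necessary in Theorem 1.3. On a path that alternates between unit-capacity servers and clients, occupying the two end servers in turn forces every client to move each time.

### 1.3 Our Techniques

**High-Level Strategy.** Opening a facility moves many clients, which changes the prices of other facilities, which can trigger further openings. It is unclear how to amortize this feedback, so we remove it. Our algorithm has four stages, and no stage reads the output of a later one. We first estimate each client's share of each opening cost. We then compute a tentative assignment for these estimates, open facilities for groups of tentatively assigned clients, and finally assign the clients to the open facilities.

**Prices that Rise and Fall.** Two of the stages solve a dynamic assignment problem. We keep a price for each server, as in auction algorithms [Ber88, BC92]. An overloaded server pushes a client away or raises its price. An underloaded server pulls a client in or lowers its price.

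Pulls and non-monotone labels were analyzed by Sulser and Probst Gutenberg [SP24] for flows without costs. They separate the thresholds for pushing and pulling, so that a label reverses direction only after the gap between the thresholds has been crossed. We use their idea to bound the number of price changes. Their bound on pushes and pulls relies on flow moving down the levels, which fails with costs: a client may move to a more expensive server that is closer. We instead count moves by the logarithm of what each client pays. This treats all cost scales at once.

**Sharing Opening Costs.** A facility of cost $f$ is affordable at distance $R$ if about $f/R$ clients are nearby. This is the principle behind the radii of Mettu and Plaxton [MP03]. We maintain such radii from the client positions alone, with few changes. With the radii as costs, the optimal assignment has cost $O(\mathrm{OPT})$.

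**Relays.** The estimate assumes that nearby clients share the facility. They may be served elsewhere, leaving one client at an expensive facility. To handle this, every client offers to carry an extra $\Theta(\varepsilon)$ fraction of a unit of demand. We model these offers as *relay* servers, and make them cheap compared to facilities. If a client nevertheless uses a facility at radius $R$, then all nearby relays must have price at least $R$. The optimum needs no relays, so duality bounds their total price by $O(\mathrm{OPT}/\varepsilon)$. These prices pay for the nearly empty facilities.

**Roadmap.** Section 2 contains preliminaries. Section 3 develops the assignment data structure, and Section 4 uses it to prove Theorem 1.2. The remaining proofs are in the appendix.

## 2 Preliminaries

**The Linear Relaxation.** We may assume $u_i\le n$. Let $\mathrm{LP}\le\mathrm{OPT}$ be the minimum of
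$$\sum_i f_iy_i+\sum_{i,j}d(i,j)x_{ij}$$
subject to
$$\sum_i x_{ij}=1,\qquad 0\le x_{ij}\le y_i\le1,\qquad \sum_jx_{ij}\le u_iy_i .$$
The algorithm never solves this program.

**Sites.** As in [GKLX20], we move each arriving client $j$ to a nearest facility $a_j$, called its *site*. This takes $O(m)$ time. Since $d(a_j,i)\le2d(j,i)$, the move at most doubles $\mathrm{LP}$. Moving the clients back adds at most the original $\mathrm{LP}$ to the cost of a solution. We therefore assume that every client lies at its site. Then $\mathrm{LP}\le2nW$.

Let $n_a$ be the number of clients at site $a$, and let $N(a,R)$ be the number of clients within distance $R$ of $a$. A client that is inserted again counts as a new client.

**Scales and Classes.** Let $r_0$ be the largest power of two that is at most $1/n$, and $r_1$ the smallest power of two that is at least $W$. A *scale* is a power of two in $[r_0,r_1]$. The *class* $w_i$ of facility $i$ is $f_i$ rounded up to a power of two. With $\Lambda=\log(2nW/\varepsilon)$, there are $O(\Lambda)$ scales and $O(\Lambda)$ classes.

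**Parameters.** Given a positive integer $K$, we write $\eta=1/K$ and $\gamma=(1+\eta)^2$. For real $t\ge0$ and $q=\lceil t\rceil$, we have
$$q+\lceil q/K\rceil\le(1+\eta)q+1-\eta\le(1+\eta)t+2. \tag{1}$$
Arithmetic operations and distance queries take constant time.

## 3 Push-Pull-Relabel with Costs

An *assignment instance* has a fixed set of servers with integer *quotas* $q_s\ge0$, and a changing set of *items*. Item $j$ arrives with costs $c(j,s)\in[1,B]\cup\{\infty\}$, of which at most $\Delta$ are finite. Here $B\ge2$ and $\Delta\ge1$. An extra *overflow* server $\bot$ accepts any number of items at cost $B$ each. For an integral or fractional assignment $\xi$, we write $c(\xi)$ for its cost and $\xi(s)$ for the load of $s$.

We split server $s$ into $\lceil q_s/K\rceil$ *blocks*. Their quotas $q_b\in\{1,\dots,K\}$ sum to $q_s$, and at most one of them is below $K$. A block has the same costs as its server. We treat $\bot$ as one more block.

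Each block has a level $\ell(b)\in\{0,\dots,h\}$, where $h=\lceil\log_{1+\eta}B\rceil+2$, and $\ell(\bot)=0$ always. Given an assignment $\sigma$ of items to blocks, define
$$\pi_b=(1+\eta)^{\ell(b)}-1,\qquad v(j,b)=c(j,b)+\pi_b,\qquad \alpha_j=v(j,\sigma(j)).$$
Since costs are at least $1$, changing $\ell(b)$ by one changes $v(j,b)$ by a factor of at most $1+\eta$.

**Definition 3.1.** The state $(\sigma,\ell)$ is *valid* if

- (V1) every block $b\ne\bot$ has load at most $q_b+1$,
- (V2) every block with $\ell(b)>0$ has load at least $q_b$, and
- (V3) $\alpha_j\le\gamma\, v(j,b)$ for every item $j$ and every block $b$, including $\bot$.

A pair $(j,b)$ is *admissible* if $\alpha_j>(1+\eta)v(j,b)$.

**Lemma 3.2.** There is a deterministic data structure that starts with no items and arbitrary quotas, and supports

- $\mathsf{Insert}(j)$ and $\mathsf{Delete}(j)$, which add or remove an item, and
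- $\mathsf{IncreaseQuota}(s)$ and $\mathsf{DecreaseQuota}(s)$, which change $q_s$ by one.

After every operation, it holds an assignment $\sigma$ and a price $p_s\ge0$ for each server with $q_s>0$, such that

1. every server $s$ has load at most $q_s+\lceil q_s/K\rceil$,
2. $c(j,\sigma(j))\le\gamma(c(j,s)+p_s)$ for every item $j$ and every server with $q_s>0$, and
3. every fractional assignment $\xi$ of the items to servers of positive quota satisfies
$$c(\sigma)+\sum_{s:\,q_s>0}\big(q_s-\gamma\,\xi(s)\big)p_s\le\gamma\,c(\xi).$$

Any $T$ operations cause $O(TK^2\log B)$ reassignments and take $O(TK^3\Delta\log B\log Z)$ time, where $Z\geq 2$ bounds the number of items plus the total quota.

In particular, if $\xi(s)\le q_s/\gamma$ for all $s$ and $\gamma c(\xi)<B$, then no item is assigned to $\bot$.

All levels start at $0$. The data structure uses two internal procedures. Each follows a single unit of surplus or deficit until it is absorbed.

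- $\mathsf{Push}(b)$ repeats the following while $b\ne\bot$ and $b$ has load $q_b+2$. If some item $j$ of $b$ has an admissible pair $(j,b')$, move $j$ to $b'$ and continue with $b\gets b'$. Otherwise increase $\ell(b)$ by one.
- $\mathsf{Pull}(b)$ repeats the following while $\ell(b)>0$ and $b$ has load $q_b-1$. If some pair $(j,b)$ is admissible, let $b'=\sigma(j)$, move $j$ to $b$ and continue with $b\gets b'$. Otherwise decrease $\ell(b)$ by one.

The four operations are implemented as follows.

- $\mathsf{Insert}(j)$ assigns $j$ to a block $b$ that minimizes $v(j,b)$ and calls $\mathsf{Push}(b)$.
- $\mathsf{Delete}(j)$ removes $j$ from its block $b$ and calls $\mathsf{Pull}(b)$.
- $\mathsf{IncreaseQuota}(s)$ increments the quota of the block $b$ of $s$ with $q_b<K$. If there is none, it creates an empty block $b$ with quota $1$ at level $h$. It then calls $\mathsf{Pull}(b)$.
- $\mathsf{DecreaseQuota}(s)$ decrements the quota of a block $b$ of $s$ with smallest quota. If $q_b$ is still positive, it calls $\mathsf{Push}(b)$. Otherwise it removes $b$ with its at most two items, and inserts these items again one at a time.

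*Proof of Lemma 3.2.* We first check validity, and then count relabelings and moves.

**Claim 3.3.** Levels stay in $\{0,\dots,h\}$ and (V3) always holds. The state is valid whenever an operation ends.

*Proof.* An inserted item satisfies (V3) by the choice of its block. A move decreases $\alpha_j$ and changes no price, so it preserves (V3).

Before $\ell(b)$ increases, every item $j$ of $b$ satisfies $\alpha_j\le(1+\eta)v(j,b')$ for all $b'$. The increase multiplies $\alpha_j$ by at most $1+\eta$, so (V3) still holds for $j$. For other items, it only increases $v(\cdot,b)$. Taking $b'=\bot$ also shows that $(1+\eta)^{\ell(b)}\le\alpha_j\le(1+\eta)B$ before the increase. Hence the new level is at most $h$.

Before $\ell(b)$ decreases, every item satisfies $\alpha_j\le(1+\eta)v(j,b)$. The decrease divides $v(j,b)$ by at most $1+\eta$ and increases no $\alpha_j$, so (V3) is preserved. A new block $b$ satisfies $v(j,b)\ge(1+\eta)^h\ge\gamma B\ge\alpha_j$, where the last step is (V3) for $\bot$.

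Finally, during $\mathsf{Push}$ or $\mathsf{Pull}$, only the current block can violate (V1) or (V2), and only by one item. The procedure stops exactly when there is no violation. ∎

**Claim 3.4.** During $T$ operations there are at most $2hT$ relabelings.

*Proof.* Call a block $b\neq\bot$ *full* if its load is at least $q_b+1$, and define
$$\Psi=\sum_{b\text{ full}}(h-\ell(b))+\sum_{b\text{ not full}}\ell(b).$$
Initially $\Psi=0$, and $\Psi\ge0$ always. A level increases only at a full block and decreases only at a block that is not full. So every relabeling decreases $\Psi$ by one. Creating a block, or changing whether a block is full, increases $\Psi$ by at most $h$.

In $\mathsf{Push}$, a block that gives up an item stays full. If the receiving block becomes full, the procedure ends. In $\mathsf{Pull}$, the receiving block does not become full. If the block that gives up the item ceases to be full, the procedure ends. The same holds for the first step of $\mathsf{Insert}$ and $\mathsf{Delete}$.

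Thus an insertion or deletion changes the status of at most one block. A quota operation either creates or modifies one block and makes one call to $\mathsf{Push}$ or $\mathsf{Pull}$, or removes a block and makes at most two insertions. Apart from relabelings, each operation therefore increases $\Psi$ by at most $2h$. ∎

**Claim 3.5.** During $T$ operations there are $O(KhT)$ moves.

*Proof.* Let $\Phi=\sum_j\log_{1+\eta}\alpha_j$. Each term lies in $[0,h]$, because $1\le\alpha_j\le\gamma B$. A move decreases $\Phi$ by more than one. Each of the at most $2T$ insertions increases $\Phi$ by at most $h$. A level increase affects at most $K+2$ items, and so increases $\Phi$ by at most $K+2$. Nothing else increases $\Phi$. Now apply Claim 3.4. ∎

Claims 3.4 and 3.5 hold for every prefix of the execution, so all calls terminate. Since $h=O(K\log B)$, the bound on reassignments follows. The running time is analyzed in Appendix A.2.

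Let $p_s$ be the minimum of $\pi_b$ over the blocks of $s$. Item 1 follows from (V1). By (V3), we have $\alpha_j\le\gamma(c(j,s)+p_s)$, which gives item 2. Averaging this inequality according to $\xi$ and using (V2), we obtain
$$c(\sigma)+\sum_sq_sp_s\le\sum_j\alpha_j\le\gamma\Big(c(\xi)+\sum_s\xi(s)p_s\Big).$$
This is item 3. ∎

## 4 Facility Location via Push-Pull-Relabel with Costs

In this section we prove Theorem 1.2. Fix $K=\lceil28/\varepsilon\rceil$, so that $\gamma<1.075$. We use two instances of Lemma 3.2, with costs in $[r_0,B]$ for $B=500KnW$. Its guarantees are invariant under scaling the costs, and $\log(B/r_0)=O(\Lambda)$.

After each update, the stages below run to completion in order. All guarantees refer to the state after the stage has finished, and $T$ denotes the number of client updates.

### 4.1 Reduction to a Tentative Assignment

The first stage replaces opening costs by costs per client. Its proof is deferred to Appendix A.3.

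**Lemma 4.1.** There is a deterministic data structure that maintains a scale $\rho(a,i)$ for every site $a$ and facility $i$, such that

1. $\rho(a,i)\ge d(a,i)$ and $\rho(a,i)\ge w_i/u_i$,
2. if $R=\rho(a,i)<w_i$, then $N(a,2R)\ge w_i/R$, and
3. every optimal solution $(x,y)$ of the relaxation satisfies $\sum_{i,j}x_{ij}\,\rho(a_j,i)\le18\,\mathrm{LP}$.

After each update, it reports a set of sites that includes every $a$ for which $\rho(a,\cdot)$ changed. Summed over all reports, the reported sites hold $O(\Lambda^2T)$ clients. An update takes $\tilde O(m)$ time, and $\rho(a,i)$ can be evaluated in $O(\Lambda)$ time.

The second stage maintains the following assignment instance. Each client $j$ contributes $K$ items, called its *copies*. There are two kinds of servers:

- Facility $i$ is a server with quota $\lceil\gamma Ku_i\rceil$. It costs $12\rho(a_j,i)$ for a copy of $j$.
- Each site $a$ has a *relay* server with quota $n_a$. It costs $\max\{d(a_j,a),r_0\}$ for a copy of $j$. We write $p_a$ for its price, and set $p_a=0$ if $n_a=0$.

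On an update, we insert or delete the copies of the client and adjust one relay quota. We also delete and reinsert, with their new costs, the copies of all clients at reported sites. Let $\sigma$ be the resulting *tentative assignment*.

A copy of $j$ that $\sigma$ assigns to facility $i$ is a *resident*. It has *site* $a_j$, *home* $i$ and *scale* $\rho(a_j,i)$.

**Lemma 4.2.** No copy is assigned to $\bot$, and

1. $c(\sigma)+\sum_an_ap_a\le240K\cdot\mathrm{LP}$,
2. facility $i$ is home to at most $(1+\eta)^3Ku_i+2$ residents, and the relay at $a$ holds at most $2n_a$ copies, and
3. if a resident at site $a$ has scale $R$, then every site $a'$ with $n_{a'}>0$ and $d(a,a')\le10R$ has $p_{a'}\ge R$.

In total, copies are inserted, deleted or moved $O(K^3\Lambda^3T)$ times.

*Proof.* Let $(x,y)$ be optimal for the relaxation. Let $\xi$ send a fraction $x_{ij}$ of each copy of $j$ to facility $i$. Then $\xi(i)\le Ku_i\le q_i/\gamma$, and $\xi$ uses no relay. By Lemma 4.1, $c(\xi)\le216K\cdot\mathrm{LP}$. Lemma 3.2(3) now gives item 1. Since $240K\cdot\mathrm{LP}<B$, the server $\bot$ is unused.

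Item 2 follows from Lemma 3.2(1) and (1). For item 3, Lemma 3.2(2) gives $12R\le\gamma(10R+p_{a'})$, and $12/\gamma\ge11$.

Finally, the stage performs $O(K\Lambda^2T)$ operations, each causing $O(K^2\Lambda)$ amortized reassignments. ∎

### 4.2 Opening Facilities

We cannot afford to open the home of every resident. The third stage gathers the residents at fewer facilities. Its proof is deferred to Appendix A.4.

**Lemma 4.3.** We can deterministically maintain a *host* facility for every resident. Let $\nu_i$ be the number of residents with host $i$. Then

1. a resident of scale $R$ is within distance $9R$ of its host,
2. $\nu_i\le(1+\eta)^3(1+4\eta)Ku_i$, and
3. $\sum_{i:\,\nu_i>0}f_i=O(K\cdot\mathrm{LP})$.

The numbers $\nu_i$ change by $O(K^3\Lambda^3T)$ in total, and the total time is $\tilde O(K^3mT)$.

### 4.3 The Final Assignment

Let $\beta=1/(1-2\eta)$. The last stage is a second instance of Lemma 3.2. Its items are the clients and its servers are the facilities. Assigning $j$ to $i$ costs $\max\{d(a_j,i),r_0\}$, and facility $i$ has quota
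$$Q_i=\lceil\gamma\beta\nu_i/K\rceil .$$
We output the assignment of this instance, and open exactly the facilities that receive a client. To analyze it, we show that the relayed copies can be absorbed.

**Lemma 4.4.** The final instance has a fractional assignment $\xi$ with $\xi(i)\le\beta\nu_i/K$ for all $i$, and $c(\xi)\le260\,\mathrm{LP}$.

*Proof.* Start the following random walk from each client. At client $j$, draw one of its $K$ copies uniformly at random. If the copy is a resident, stop at its host. If the copy is at the relay of site $a$, continue at a uniformly random client of $a$.

Let $P_{jj'}$ be the probability of a step from $j$ to $j'$. The relay at $a$ holds at most $2n_a$ copies, so $\sum_jP_{jj'}\le2\eta$ for every $j'$. Summed over all starting clients, the expected number of visits to any one client is therefore at most $\sum_{t\ge0}(2\eta)^t=\beta$. Hence all walks stop almost surely, and each copy is drawn at most $\beta/K$ times in expectation.

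Let $\xi$ assign $j$ according to the facility at which its walk stops. Then $\xi(i)\le\beta\nu_i/K$.

Each step, including the last, covers a distance at most the cost of the drawn copy in $\sigma$. For the last step this holds because $9R\le12R$. Each such cost is also at least $r_0$. By the triangle inequality and Lemma 4.2,
$$c(\xi)\le(\beta/K)\,c(\sigma)\le240\beta\,\mathrm{LP}\le260\,\mathrm{LP}.\qquad∎$$

*Proof of Theorem 1.2.* The assignment of Lemma 4.4 satisfies $\xi(i)\le Q_i/\gamma$. By Lemma 3.2(3), the final assignment costs at most $280\,\mathrm{LP}<B$, and so it does not use $\bot$. Only facilities with $\nu_i>0$ receive clients. By Lemma 4.3, the opening cost is $O(\mathrm{LP}/\varepsilon)$.

We next bound the load of facility $i$. By (1), Lemma 4.3(2) and $\beta\le1+3\eta$, it is at most
$$(1+\eta)\gamma\beta\nu_i/K+2\le(1+\eta)^6(1+4\eta)(1+3\eta)u_i+2\le e^{13\eta}u_i+2\le(1+\varepsilon)u_i+2.$$

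Since $\gamma\beta/K\le1$, a unit change of $\nu_i$ changes $Q_i$ by at most one. The final instance thus receives $O(K^3\Lambda^3T)$ operations and makes $O(K^5\Lambda^4T)$ reassignments. A facility opens or closes only when it gains or loses a client, so this also bounds the total recourse.

Both instances have $\Delta\le2m$, and hence spend $\tilde O(K^3m)$ amortized time per operation. Together with Lemmas 4.1 and 4.3, the total time is $\tilde O(K^6mT)$. ∎

## A Appendix

### A.1 Previous Work

**Capacitated Facility Location in Static Instances.** Early LP rounding algorithms exceeded the capacities by a constant factor [STA97]. With non-uniform hard capacities, local search gives a constant approximation without any excess [PTW01], with ratio $5+\varepsilon$ in [BGG12]. A stronger relaxation also gives a constant approximation [ASS17]. These algorithms do not bound how much the solution changes between updates.

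**Facility Location in Dynamic Instances.** Without capacities, constant approximations were obtained for doubling metrics [GHL18], for uniform opening costs [CHP+19], and for insertions only [GKLX20]. The general case was resolved in [BLP22], with logarithmic recourse and $\tilde O(m)$ update time.

The closest result with capacities is due to Cygan, Czumaj, Mucha and Sankowski [CCMS18]. They assume uniform capacities and opening costs, and reassign a client only when its facility disappears. In that more restrictive model, they obtain a polylogarithmic competitive ratio.

**Assignments with Recourse.** Without assignment costs, a constant-factor excess load allows logarithmic recourse under arrivals and departures [Wes00]. For arrivals only, constant recourse is possible [GKS14], even with loads $\lceil(1+\varepsilon)u_s\rceil$ [KLS23]. For fully dynamic metric matching with exact capacities, [GKS20] gives a randomized logarithmic approximation with recourse logarithmic in the aspect ratio.

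**Techniques.** Lemma 3.2 combines push-relabel [GT88], forward and reverse auctions [Ber88, BC92], and a multiplicative tolerance as in [ZH23]. Claim 3.4 is a potential-function form of the two-threshold argument of [SP24]. Marks with two thresholds were used for facility location on trees in [GKLX20]. Charging openings to disjoint balls goes back to [STA97, JV01, MP03]. Deriving the capacities of a final dynamic matching from fractional loads is also done in [KLS23].

### A.2 Running Time of Push and Pull

We complete the proof of Lemma 3.2. Each server $s$ keeps its blocks in a min-heap ordered by level. It also keeps all items $j$ with $c(j,s)<\infty$ in a max-heap with key $\alpha_j/(1+\eta)-c(j,s)$. Initial blocks of quota $K$ that have never been used are identical, so we store them by a counter. Initialization thus takes constant time per server.

For a block $b$ of $s$, the pair $(j,b)$ is admissible exactly when the key of $j$ exceeds $\pi_b$. So an iteration of $\mathsf{Pull}$ inspects only the top of one heap. An iteration of $\mathsf{Push}$ compares each of at most $K+2$ items with $\bot$ and with the cheapest block of each of its at most $\Delta$ servers.

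A move or relabeling changes at most $K+2$ values $\alpha_j$, each stored in at most $\Delta$ heaps. Every iteration therefore takes $O(K\Delta\log Z)$ time, as does the remaining work of an operation. By Claims 3.4 and 3.5, there are $O(TK^2\log B)$ iterations. ∎

### A.3 Maintaining Radii

*Proof of Lemma 4.1.* We maintain $N(a,R)$ and $N(a,2R)$ for all sites $a$ and scales $R$. For each power of two $k\in[2,n]$, we also keep a *mark* $(a,R,k)$, which is initially off. After each update, the mark is

- switched on if $N(a,R)\ge2k$,
- switched off if $N(a,2R)<k$, and
- left unchanged otherwise.

The first two conditions exclude each other. Marks with $k>n$ are regarded as off. This takes $O(m\Lambda^2)$ time per update. We report a site whenever one of its marks changes.

Define $\rho(a,i)$ as the smallest scale $R\ge\max\{d(a,i),w_i/u_i\}$ such that either $R\ge w_i$ or the mark $(a,R,w_i/R)$ is on. The scale $r_1$ always qualifies. Items 1 and 2 are immediate, as is the evaluation time.

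**Claim A.1.** Item 3 holds.

*Proof.* Fix a facility $i$ with $X=\sum_jx_{ij}>0$. Let
$$L_i=f_iy_i+\sum_jd(i,j)x_{ij},\qquad \tau=L_i/X.$$
Since $X\le u_iy_i$, we have $\tau\ge f_i/u_i\ge1/n$.

By Markov's inequality, the clients within distance $2\tau$ of $i$ contribute at least $X/2$ to $X$. Each contributes at most $y_i$. So there are at least $X/(2y_i)\ge f_i/(2\tau)$ such clients.

For a client $j$, let $R$ be the smallest power of two that is at least $d(i,j)+8\tau$. We claim that $\rho(a_j,i)\le R$. This is clear if $R\ge r_1$. Otherwise $R$ is a scale, $R\ge\max\{d(i,j),w_i/u_i\}$, and
$$N(a_j,R)\ge\frac{f_i}{2\tau}\ge\frac{4f_i}{R}\ge\frac{2w_i}{R}.$$
So either $R\ge w_i$, or the mark $(a_j,R,w_i/R)$ is on. This proves the claim.

It follows that
$$\sum_jx_{ij}\rho(a_j,i)\le2\sum_jd(i,j)x_{ij}+16\tau X\le18L_i.$$
Summing over $i$ finishes the proof. ∎

Say that a client *sees* a switch if a mark at its site changes and the client is present after that update. There are $O(\Lambda^2)$ pairs $(R,k)$, so the next claim completes the proof of the lemma.

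**Claim A.2.** For fixed $(R,k)$, the clients see at most $2T$ switches in total.

*Proof.* A *cycle* of a client is an on-switch at a time $t_1$ together with the next off-switch at a time $t_2$, both seen by that client. Each client sees at most two switches outside its cycles. It therefore suffices to show that the number of cycles is at most the number of deletions.

Consider a cycle of a client at site $a$. At time $t_1$, at least $2k$ clients are within distance $R$ of $a$. At time $t_2$, fewer than $k$ of them remain. So more than $k$ of them are deleted during $(t_1,t_2]$. The cycle charges $1/k$ to each of these deletions.

Now fix a deletion. The cycles that charge it belong to distinct clients, all within distance $R$ of the deleted client. Among these cycles, take one that ends first, say at time $t^*$ and site $a$. All of these clients are present at time $t^*$ and lie within distance $2R$ of $a$. Since the mark of $a$ is switched off at that time, there are fewer than $k$ of them. Hence the deletion receives a total charge of at most one. ∎

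### A.4 Maintaining Groups

*Proof of Lemma 4.3.* We partition the residents into *groups*. A group is identified by a facility $i$ and a scale $R$, and $i$ is the host of all its members. The group has *type* $(R,w_i)$, *target size* $g=\max\{1,w_i/R\}$, and a fixed *anchor* site. It is *young* until its size first reaches $g$, and *mature* from then on.

To *place* a resident with site $a$, home $i$ and scale $R$, we apply the first rule that fits.

1. If the group $(i,R)$ exists, the resident joins it.
2. If a young group of type $(R,w_i)$ has its anchor within distance $8R$ of $a$, the resident joins that group as a *guest*.
3. Otherwise, the resident founds the group $(i,R)$ with anchor $a$.

After the tentative assignment has been updated, we remove from their groups all copies that were deleted, reinserted or moved. We then *dissolve*

- every mature group of size at most $g/2$, and
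- every young group that is empty or whose anchor $z$ has $N(z,2R)<g/2$.

Finally, we place all residents that have no group.

A group that is young after its founding has $g=w_i/R\ge2$. By Lemma 4.1(2), it then satisfies $N(z,2R)\ge g$. Placements only increase the sizes of groups. So the following invariants hold after every update.

- (G1) The members of a group have its scale $R$. They lie within $8R$ of its anchor and within $9R$ of its facility.
- (G2) Young groups of the same type have anchors more than $8R$ apart.
- (G3) A mature group has more than $g/2$ members. A young group is non-empty and has $N(z,2R)\ge g/2$.

For (G1), note that the anchor and all members that are not guests lie within $R$ of the facility, by Lemma 4.1(1). Invariant (G2) follows from the placement rules, since a mature group never becomes young again. Item 1 of the lemma follows from (G1).

**Claim A.3.** Item 2 holds.

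*Proof.* Guests join only young groups, so the group $(i,R)$ has at most $w_i/R$ guests. Every group at $i$ has $R\ge w_i/u_i$, by Lemma 4.1(1) for its founder. Summing the geometric series, $i$ hosts at most $2u_i$ guests. All other residents with host $i$ have home $i$. By Lemma 4.2(2),
$$\nu_i\le(1+\eta)^3Ku_i+2+2u_i\le(1+\eta)^3(1+4\eta)Ku_i.\qquad∎$$

**Claim A.4.** The classes of all groups sum to at most $c(\sigma)/6+8\sum_an_ap_a$.

*Proof.* A mature group of type $(R,w)$ has $w\le gR$ and more than $g/2$ members. Each member contributes $12R$ to $c(\sigma)$. So the mature groups account for at most $c(\sigma)/6$.

Consider a young group of type $(R,w)$ with anchor $z$. It has a member within $8R$ of $z$. By Lemma 4.2(3), every occupied site within $2R$ of $z$ has relay price at least $R$. By (G3), these sites hold at least $w/(2R)$ clients.

Fix $R$ and scan the young groups of scale $R$ by non-increasing class. Select a group if its anchor is more than $4R$ from all previously selected anchors. Otherwise, attach it to a selected group whose anchor is within $4R$.

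A selected group and the groups attached to it have anchors at pairwise distance at most $8R$. By (G2), their classes are distinct powers of two. These classes therefore sum to at most twice the class of the selected group. Moreover, the balls of radius $2R$ around the selected anchors are disjoint. Hence the classes of all young groups of scale $R$ sum to at most
$$4R\sum_{a:\,p_a\ge R}n_a .$$
The scales $R\le p_a$ sum to at most $2p_a$. Summing over $R$ thus gives at most $8\sum_an_ap_a$. ∎

Every facility with $\nu_i>0$ has a group, and $f_i\le w_i$. So Claim A.4 and Lemma 4.2(1) give item 3.

**Claim A.5.** There are $O(K^3\Lambda^3T)$ removals and placements in total.

*Proof.* By Lemma 4.2, the tentative assignment causes $O(K^3\Lambda^3T)$ removals and placements directly. It remains to count the members of dissolved groups.

A dissolved mature group has at most $g/2$ members. Since it became mature, it has lost at least $g/2$ members through direct removals. We charge its remaining members to these removals.

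A non-empty young group has fewer than $g$ members when it is dissolved. Since its founding, $N(z,2R)$ has dropped from at least $g$ to below $g/2$. So more than $g/2$ clients within $2R$ of its anchor were deleted during its lifetime. We charge two units to each of these deletions. By (G2), a deletion is charged by at most one group of each type. There are $O(\Lambda^2)$ types, so these charges total $O(\Lambda^2T)$. ∎

Each type has at most $m$ groups, so a placement takes $O(m)$ time. Checking all groups for dissolution takes $O(m\Lambda)$ time per update, using the counts from Appendix A.3. This completes the proof of Lemma 4.3. ∎

### A.5 Dynamic Transportation and the Integrality Gap

*Proof of Theorem 1.3.* We may assume $u_s\le n$. Apply Lemma 3.2 with $K=\lceil6/\varepsilon\rceil$, $B=2nW$ and quotas $q_s=\lceil\gamma u_s\rceil$, using the clients as items.

An optimal assignment $\xi$ has $\xi(s)\le q_s/\gamma$ and $c(\xi)\le nW$. So the maintained assignment has cost at most $\gamma c(\xi)<B$ and avoids $\bot$. By (1), its loads are at most $(1+\eta)^3u_s+2$. Since $\gamma\le(1+\eta)^3\le1+\varepsilon$, the cost and load bounds follow. The bounds on reassignments and time are those of Lemma 3.2. ∎

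**The factor $1/\varepsilon$.** The proof of Theorem 1.2 bounds the cost by $O(\mathrm{LP}/\varepsilon)$. A variant of the standard gap example shows that this is tight for the given load bound.

Take an integer $u\ge3/\varepsilon$, and place $n=\lfloor(1+\varepsilon)u\rfloor+3$ clients and two facilities at a single point. The first facility has cost $1$ and capacity $u$. The second has cost $1/\varepsilon$ and capacity $n$.

The relaxation can open the first facility fully and the second to extent $(n-u)/n\le2\varepsilon$, so $\mathrm{LP}\le3$. A solution that puts at most $(1+\varepsilon)u+2$ clients on the first facility must open the second, and so costs at least $1/\varepsilon$.
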